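# Shortest Watchman Routes in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A watchman route of a polygon is a closed curve inside it from which every point of the polygon is visible. We compute an exact shortest watchman route of a simple $n$-gon in $\tilde O(n^2)$ expected time. The best previous bound was $O(n^4)$. When the route must pass through a given boundary point, we improve the bound from $O(n^3)$ to $\tilde O(n^2)$ deterministically.

## 1. Introduction

The watchman route problem was introduced by Chin and Ntafos in 1986 [6]. It is the basic problem of moving as little as possible in order to see, and the quickest pair-visibility problem of Ahn et al. [1] is one of its many variants. In the *anchored* version the route must contain a given boundary point. In the general, or *floating*, version no point is given.

The known exact bounds for simple polygons are as follows.

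| Source | Anchored | Floating |
|---|---|---|
| Tan, Hirata, Inagaki [18]; Carlsson, Jonsson, Nilsson [5] (1999) | $O(n^4)$ | $O(n^6)$ |
| Tan [17] (2001) | | $O(n^5)$ |
| Dror, Efrat, Lubiw, Mitchell [8] (2003) | $O(n^3\log n)$ | $O(n^4\log n)$ |
| Tan, Jiang [19] (2017) | $O(n^3)$ | $O(n^4)$ |
| **This paper** | $\tilde O(n^2)$ | $\tilde O(n^2)$ expected |

The bounds of [19] are the ones used in current work [3, 15]. Throughout, $\tilde O$ hides polylogarithmic factors, and the model is the real RAM with square roots.

A *chord* of a simple polygon $P$ is a segment with endpoints on $\partial P$ and all other points interior to $P$. It divides $P$ into two closed *sides*. A *pocket* is a side of a chord.

**Theorem 1.** Given any $m$ pockets of a simple $n$-gon $P$, a shortest closed curve in $P$ meeting all of them can be computed by a Las Vegas algorithm in $\tilde O(m(m+n))$ expected time.

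**Theorem 2.** Let $P$ be a simple $n$-gon with no three vertices collinear.

1. A shortest watchman route can be computed in $\tilde O(n^2)$ expected time, or in $\tilde O(n^3)$ deterministic time.
2. A shortest watchman route through a given boundary point can be computed in $\tilde O(n^2)$ deterministic time.

Theorem 1 needs no general position. The assumption in Theorem 2 is used only for the classical reduction from visibility to pockets.

Theorem 1 also gives an exact $\tilde O(n^2)$ expected-time algorithm for the traveling salesman problem on $n$ lines in the plane: take both sides of every line in a sufficiently large square. This problem was previously solved through watchman routes [12].

**Method.** The last-step shortest path maps of Dror et al. [8] spend one path query on each of up to $\Theta(n^2)$ chord crossings. We show that path queries are needed at only $\tilde O(n)$ points. At the other relevant crossings, the direction of the crossing chord itself supplies a subgradient (Section 3).

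For the floating problem, we replace the linear number of anchored computations in [17] by a polylogarithmic number. Convexity lets a constant number of anchored computations discard, in expectation, a constant fraction of all possible corners of the route (Section 4). This is prune-and-search in the spirit of Megiddo [14]. Section 5 removes two auxiliary assumptions. The gluing construction used throughout is borrowed from the work of Burago, Ferleger and Kononenko on billiards [4].

## 2. Preliminaries

Write $d$ for geodesic distance and $[x,y]$ for the geodesic from $x$ to $y$. Convexity always means geodesic convexity. Both sides of a chord are convex.

A pocket $H_i$ has a chord $c_i$, an opposite side $O_i$, and a counterclockwise boundary arc $A_i=H_i\cap\partial P$ from $a_i$ to $b_i$. Pockets are nested exactly when their arcs are, and disjoint exactly when their arcs are. A point is *deep* in $H_i$ if it lies in $H_i\setminus c_i$.

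We use the following known results.

**(F1)** A simple polygon is a CAT(0) space. Gluing CAT(0) spaces along complete convex subsets gives a CAT(0) space in which the original spaces are convex. In a CAT(0) space, geodesics are unique, local geodesics are geodesics, and distance is jointly convex. Angles at a fixed point vary continuously, and triangles satisfy $c^2\ge a^2+b^2-2ab\cos\gamma$ [2].

**(F2)** After linear preprocessing of $P$, we can shoot a ray, or obtain any geodesic as a search tree giving its vertices and prefix lengths, in $\tilde O(1)$ time [9, 11]. In particular, membership in a pocket can be tested in $\tilde O(1)$ time.

**(F3)** In an annulus made of $N$ Euclidean triangles, with all vertices on its boundary, a shortest closed curve going once around can be found in $O(N)$ time [10].

**(F4)** Suppose no three vertices of $P$ are collinear. Extend every edge beyond each reflex endpoint to a chord, and take the side containing that edge. A closed curve is a watchman route if and only if it meets all these pockets. A shortest route through $s\in\partial P$ is a shortest path from $s$ to $s$ that visits, in boundary order from $s$, the inclusion-minimal pockets not containing $s$ [5, 7, 8].

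### 2.1 Boundary order

The next property is standard for the pockets in (F4). We need it for arbitrary pockets.

**Lemma 3.** Let $H_1,\dots,H_m$ be cyclically sorted by the points $a_i$. If a closed curve $W$ meets all of them, there are $x_i\in H_i$ with $\sum_i d(x_i,x_{i+1})\le |W|$, indices taken modulo $m$.

*Proof.* Fix $\varepsilon>0$. Choose a finite set $Y$ of interior points in general position, with a point deep in every pocket, that lies on a closed polygonal curve of length at most $|W|+\varepsilon$.

The geodesics from $a=a_i$ to $Y$ form a plane tree with leaf set $Y$. Let $x(a)$ be its rightmost leaf, looking into $P$. The order of the leaves has the following description. Extend the directed geodesic from $y$ to $y'$ at both ends, so that it runs from $\beta\in\partial P$ to $\beta'\in\partial P$. Then $y$ is to the right of $y'$ exactly when $a$ lies on the counterclockwise arc from $\beta'$ to $\beta$.

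If $y\in H_i$ and $y'\notin H_i$, this arc contains $a_i$. Hence $x(a_i)\in H_i$.

Consider a generic chord with sides $L,R$, and let $a$ precede $a'$ on the arc of $L$. Suppose $y=x(a)\in R$. For each $y'\in Y\cap L$, the arc from $\beta'$ to $\beta$ contains $a$ and ends in $R$, so it contains $a'$. Thus $x(a')\in R$. The symmetric statement holds on the arc of $R$. Consequently the cyclic sequence $x(a_i)$ changes sides at most twice.

The geodesic tour through the points $x(a_i)$ therefore crosses almost every chord at most twice, and only if that chord separates $Y$. Every closed curve through $Y$ crosses such a chord at least twice. By the Cauchy–Crofton formula, the tour has length at most $|W|+\varepsilon$. Let $\varepsilon\to0$ and use compactness. ∎

### 2.2 The layered space

Given a sequence of pockets $H_1,\dots,H_k$, take copies $P_0,\dots,P_k$ of $P$, called *layers*. Glue $P_{j-1}$ to $P_j$ along $H_j$. The resulting space $X$ is CAT(0). Write $(x,j)$ for the copy of $x$ in $P_j$.

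For $i\le j$, the geodesic from $(x,i)$ to $(y,j)$ projects to the unique shortest path in $P$ from $x$ to $y$ that visits $H_{i+1},\dots,H_j$ in order. Directions and inner products below refer to this projection.

**Lemma 4.** Let $y\ne z$ be points of $X$, and let $p,q$ be the initial and final unit directions of $[y,z]$. Let $y'$ be joined to $y$ by a straight segment in one layer, and likewise $z'$ to $z$. Then
$$d(y',z')\ge d(y,z)-\langle p,y'-y\rangle+\langle q,z'-z\rangle .$$

*Proof.* Let $y_t,z_t$ move linearly along the two segments, and let $w_t$ be the midpoint of $[y_t,z_t]$. The cosine inequality gives
$$d(y_t,w_t)\ge d(y,w_t)-t|y'-y|\cos\angle_y(y',w_t),$$
and similarly for $z$. Add the two inequalities, use $d(y,w_t)+d(w_t,z)\ge d(y,z)$, and let $t\to0$. The right derivative of the convex function $d(y_t,z_t)$ at $0$ is at least
$$-|y'-y|\cos\angle_y(y',z)-|z'-z|\cos\angle_z(z',y).$$
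The projection to the plane is 1-Lipschitz and preserves the lengths of straight segments. So these angles are at least their planar counterparts. ∎

When $y=z$, the inequality holds with $p=q=0$. We also use the fact that a convex function touched from above by a differentiable function is differentiable at the point of contact.

For a given sequence of pockets, a *node* is an endpoint of a chord or a crossing of two chords. Nodes divide the chords into closed segments called *atoms*. All nodes can be sorted along their chords in $\tilde O(k^2)$ time.

## 3. Paths from a fixed source

Call a family of pockets *centered* if:

- no member contains another;
- the members have no common point; and
- some interior point $o$ of $P$ is deep in no member.

A *lap* lists the members once in cyclic order, starting anywhere. A sequence is *admissible* if it or its reverse is one of the following:

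- a lap of a centered family;
- such a lap with the two sides of a chord $e$ inserted, either consecutively or one at each end;
- a non-nested family whose arcs all avoid some boundary point, listed in order from that point.

**Proposition 5.** Given an admissible sequence of length $k$ and a source $s\in P$, we can build the following structure deterministically in $\tilde O(k^2)$ time, after the preprocessing of (F2). For any $(t,j)$, it returns the geodesic from $(s,0)$ to $(t,j)$ in $\tilde O(k)$ time, as a concatenation of $O(k)$ geodesics of $P$.

By mirror symmetry, assume that the order is counterclockwise. Put
$$f_j(x)=d((s,0),(x,j)).$$
Call the corresponding path the *level-$j$ path* to $x$, and let $p_j(x)$ be its final direction.

The functions $f_j$ are convex, and $f_{j-1}\le f_j$, with equality on $H_j$. If $f_l(x)=f_j(x)$, uniqueness shows that the two paths to $x$ coincide in $P$. By Lemma 4, $p_j(x)$ is a subgradient of $f_j$ along every segment through $x$. In this section only, put $H_0=\{s\}$.

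### 3.1 A linear number of marks

**Lemma 6.** Let $J$ be an open interval of a chord, disjoint from $H_l$. Then $f_l$ is continuously differentiable near $J$, with gradient $p_l$. Moreover, one of the following holds:

- $p_l$ points strictly to the same side of the chord throughout $J$;
- $f_l(z)=f_l(w)+|z-w|$ on $J$, for an endpoint $w$ of $J$.

*Proof.* Let $y\notin H_l$ be interior to $P$. The level-$l$ path to $y$ ends with a straight segment in layer $l$, starting at some $y'$. The function $f_l(y')+|x-y'|$ touches $f_l$ from above at $y$. So $f_l$ is differentiable, and by convexity its gradient is continuous.

If $p_l$ is nowhere parallel to $J$, the first alternative holds. Otherwise some path runs along $J$. Traced backward, it cannot bend before reaching an endpoint $w$ of $J$. Extended forward along $J$, it remains a local geodesic. This gives the second alternative. ∎

Call an open interval $J\subset c_i$ *smooth* if, for some $l<i$, it avoids $H_l$ and $f_i=f_l$ on $J$. We distinguish three types of open interval on $c_i$.

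- A *mirror* is an interval where $p_i$ points strictly into $H_i$ at all but finitely many points. It need not be smooth.
- A *window* is a smooth interval where $p_i$ points strictly into $O_i$.
- A *tangent interval* is a smooth interval satisfying the second alternative of Lemma 6.

Every smooth interval has one of these types.

Fix $i$. For $0\le l\le i$, put
$$K_l=c_i\cap H_l\cap\dots\cap H_i.$$
These are nested intervals. The interiors of the nondegenerate components of $K_{l+1}\setminus K_l$ are the *pieces of index $l$*. They are smooth and cover all but finitely many points of $c_i$. Each index gives at most one piece, except that $l=0$ may give two.

**Lemma 7.** A total of $O(k)$ points, called *marks*, suffices to divide all the chords into mirrors, windows and tangent intervals.

*Proof.* The inserted chord $e$, if any, occurs at most four times in the sequence. Mark the ends of all its pieces.

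On any other chord $c_i$, all but $O(1)$ pieces have the following two properties: $K_l$ is nondegenerate, and $H_l,\dots,H_i$ are consecutive members of the family. Mark the ends of the exceptions.

For each remaining piece, $c_l$ crosses $c_i$ at an interior point $v\in K_l$. Call the piece *forward* if $a_i\in H_l$ and *backward* if $b_i\in H_l$. Parametrize $\partial P$ with period $1$, and lift the arcs to the real line so that both $a_r$ and $b_r$ increase with $r$.

*Forward pieces.* These form a terminal portion of $c_i$, toward $b_i$. Suppose that one of them, of index $l$, is not a mirror. Let $J=(v,b_i)$, and apply Lemma 6 to $f_l$ on $J$.

The level-$l$ path to $y\in J$ ends with a geodesic $[z,y]$, where $z\in c_l$. We claim that $z$ can be taken in $H_i$. If $p_l$ points strictly into $O_i$, this follows from convexity of $O_i$. Otherwise the path runs along $J$. If it comes from $v$, take $z=v$. It cannot come from $b_i$, since extending it to $v$ would put $y$ on $[z,v]\subset c_l$.

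Thus $z\in c_l\cap H_i=[v,b_l]$. For $l<r\le i$ we have $v\in H_r$. We also have $b_l\in H_r$, because $a_r\le a_i\le b_l\le b_r$. Hence $z\in H_r$, and $f_i=f_l$ throughout $J$.

So the forward pieces combine into one mirror followed by one smooth interval, either of which may be absent. This needs $O(1)$ marks per chord.

*Backward pieces.* We show that there are at most $2k$ in total, so we can mark all their ends. A backward piece has $b_i\ge a_l+1$. This is impossible for the third kind of admissible sequence, so assume that the family is centered.

For $l\le r<i$, the arcs $A_r$ and $A_{r+1}$ meet, since their pockets contain $K_l$. If $b_r<a_{r+1}$, this forces $a_r+1\le b_{r+1}$. Every arc in the lap starting at $r+1$ would then contain $b_{r+1}$, contradicting the absence of a common point. So $b_r\ge a_{r+1}$, and $A_l,\dots,A_i$ cover $\partial P$.

Take $x\in K_l$ with $x\ne o$. Every point of $P$ lies on a geodesic from $x$ to $\partial P$. By convexity, $H_l,\dots,H_i$ therefore cover $P$. Those containing $o$ have $o$ on their chords. Viewed locally as half-planes, they cover all directions at $o$, and they all contain the initial direction $w$ of $[o,x]$.

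To cover the directions just to either side of $-w$, both half-planes with boundary parallel to $w$ must occur. So two of $H_l,\dots,H_i$ are opposite sides of a chord through $x$. Since $K_l$ is nondegenerate and there are finitely many chords, one such chord is $c_i$.

If $l$ also indexes a backward piece on $c_{i'}$, where $i'>i$, then the interval $K_l$ for $i'$ lies in both sides of $c_i$. Hence $c_{i'}=c_i$. At most two members of the family share a chord, so each $l$ indexes at most two backward pieces. ∎

We store the type of every interval and the vector $p_i$ at every mark of $c_i$. In each window we also store $p_i$ at two *auxiliary points* of the window that strictly enclose all its nodes.

The chords are processed in order. On $c_i$ we have $p_i=p_{i-1}$, and the query below computes $p_{i-1}$ using only earlier chords. The pieces of $c_i$ take $\tilde O(k)$ time to list. Binary search finds the first forward piece that is not a mirror. Thus the entire construction uses $O(k\log k)$ queries. It remains to answer a query in $\tilde O(k)$ time.

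### 3.2 The query algorithm

We work backward from the target. In a *point state* $(j,y)$, the answer is the level-$j$ path to $y$ followed by a known continuation. The query starts in such a state.

A *segment state* $(j,I,S,h)$ consists of a nondegenerate segment $I$ on a chord of the sequence, a side $S$ of that chord, and a convex function $h$ on $I$. The value $h(y)$ is the length of a known continuation from $y$. We maintain two invariants.

- **(I1)** For every minimizer $y$ of $f_j+h$ on $I$, the level-$j$ path to $y$ followed by its continuation is the answer.
- **(I2)** For all but finitely many $y\in I$, the vector $-p_j(y)$ points strictly into $S$.

If we know a subgradient of $f_j|_I$ at an interior point of $I$, we can *cut* there. That is, we add a subgradient of $h$ and use the sign of the sum to keep a part of $I$ containing a minimizer.

**Settling on a chord.** Suppose we have a segment $I'\subset c_j$ and a function $h'$ satisfying (I1) at level $j-1$. Cut at the marks of $c_j$, until $I'$ lies in the closure of one interval.

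For a mirror, enter the state $(j-1,I',O_j,h')$. For a window, enter $(j-1,I',H_j,h')$. For a tangent interval starting at $w$, minimize $h'(z)+|z-w|$ and enter the point state $(j-1,w)$.

**Point states.** At level $0$, join $s$ to $y$ and finish. Otherwise, if $y\in H_j$, decrease $j$. If $y\notin H_j$, settle on $c_j$ with $h'=d(\cdot,y)$.

**Segment states.** At level $0$, minimize $h+d(s,\cdot)$ and finish. Otherwise there are three cases.

*Case 1: $I\subset H_j$.* Decrease $j$. The paths to $I$ do not change.

*Case 2: $I\subset O_j$ and $I\not\subset H_j$.* The level-$j$ path to $y\in I$ ends with a geodesic from some $z\in c_j$. For all but finitely many $y$, (I2) and convexity of the side opposite $S$ force $z$ to be deep in $S$. By continuity,
$$f_j(y)=\min_{z\in c_j\cap S}\bigl(f_{j-1}(z)+d(z,y)\bigr)\qquad(y\in I).\tag{1}$$
Settle on $I'=c_j\cap S$ with the convex function
$$h'(z)=\min_{y\in I}\bigl(d(z,y)+h(y)\bigr).$$

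*Case 3: $c_j$ crosses $I$ at an interior point $v$.* If $v$ is a mark or lies in a tangent interval, we know $p_j(v)$. Cut at $v$ and apply Case 1 or 2. Two possibilities remain.

*Case 3a: $v$ lies in a mirror.* Let $\xi$ be the unit direction of $I$ pointing into $H_j$. Let $\tau$ be the unit direction of $c_j$ pointing into $S$. We claim that
$$-\langle\tau,\xi\rangle\ \text{ is a subgradient of } f_j|_I \text{ at } v,\tag{2}$$
where $I$ is parametrized in direction $\xi$.

Let $u$ be the unit normal of $c_j$ pointing into $H_j$. Among the unit vectors $b$ pointing strictly into $S$, those with $\langle b,u\rangle>0$ are exactly those making a smaller angle with $\xi$ than $\tau$ does.

The mirror property and the subgradient inequality give $f_j(z+\delta u)\ge f_j(z)$ for small $\delta>0$ and almost all $z\in c_j$ near $v$. By continuity this holds for all such $z$. Hence $\langle p_j(y),u\rangle\ge0$ for $y\in I$ near $v$ and deep in $H_j$. Taking $b=-p_j(y)$ and using (I2), we obtain
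$$\langle p_j(y),\xi\rangle\ge-\langle\tau,\xi\rangle$$
for almost all these $y$.

Now take $y\in I\setminus H_j$ near $v$. Its path ends with a geodesic from $c_j$. Along that geodesic, the distance to $c_j$ is convex, starts at zero and ends positive. Thus $\langle p_j(y),u\rangle<0$, and (I2) gives the opposite inequality. This proves (2).

We can therefore cut at $v$ without knowing the path to $v$. Then apply Case 1 or 2.

*Case 3b: $v$ lies in a window.* Let $l<j$ be an index witnessing that the window is smooth. Define $\tau$ as above, and let $w$ be the auxiliary point in direction $\tau$ from the node $v$. Shoot a ray from $w$ in direction $p_j(w)$ until it meets $\partial P$. It splits $O_j$ into two convex parts. Let $O'$ be the part containing $v$.

We claim that $f_j=f_{j-1}$ on $I\cap O'$. Take $y\ne v$ in this set. The initial direction of $[w,y]$ lies between $-\tau$ and $p_j(w)$. So $f_{j-1}(z)+d(z,y)$ has nonnegative derivative at $z=w$ in direction $\tau$. Formula (1), applied to $I\cap O_j$, shows that this function has a minimizer over $c_j$ at some $z\in[v,w]$.

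At this $z$, the vector $p_l(z)$ and the initial direction of $[z,y]$ have equal components along $c_j$. Both point into $O_j$, so they are equal. The level-$l$ path to $z$ followed by $[z,y]$ is therefore a local geodesic ending in layer $l$. Hence $f_l(y)=f_j(y)$, which proves the claim.

If $I\subset H_j\cup O'$, decrease $j$; the paths to $I$ do not change. Otherwise $I$ leaves this set at a point $y_1$ of the ray. The path to $w$ extends straight to $y_1$, so $p_j(y_1)=p_j(w)$. Cut at $y_1$. Depending on the part kept, either decrease $j$ or apply Case 2.

### 3.3 Implementation

Each level takes $O(1)$ operations, plus one cut per mark. By Lemma 7, a query takes $O(k)$ operations. We implement each in $\tilde O(1)$ time using funnels [13].

Glue the regions traversed since the last point state along the successive segments $I$. These regions are $O_j$ for the first step and $S\cap O_j$ for each application of Case 2. They form a polygonal disk, and $h$ is the distance in this disk from the last point state.

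Represent $h$ by the two geodesics to the endpoints of $I$. Beyond their last common point they form a funnel. Its extended edges divide $I$, in sorted order, into intervals where $h(y)=\text{const}+|y-r|$ for an unfolded vertex $r$. The function $d(\cdot,z)$ has the same kind of description on $I$.

Binary search therefore evaluates $h$, finds a subgradient, and minimizes $h+d(\cdot,z)$ for a given $z$. The final subproblem is to minimize $|y-r|+|y-r'|$ on a segment, which is solved by reflection.

After each operation, each new boundary geodesic is a prefix of an old one followed by $O(1)$ geodesics of $P$. We store it as a persistent balanced list of such geodesics, with their lengths and unfolding isometries. By (F2), any vertex is accessible in $\tilde O(1)$ time, and so is the apex of the funnel, by binary search. The old versions let us recover the successive minimizers at the end of the query.

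This proves Proposition 5. With (F4), it also proves Theorem 2(2). ∎

## 4. Closed tours through a gate

### 4.1 Periodic sequences

Consider a doubly infinite sequence of pockets with period $k$ and no common point, in which every $k$ consecutive terms are admissible. Let $X$ be its layered space, and let $T(x,j)=(x,j+k)$. Define
$$\varphi(x)=d(x,Tx).$$
This function is positive, convex, 2-Lipschitz and $T$-invariant. Its minimum is the length of a shortest closed tour visiting the pockets in order.

Shifting the starting point of a periodic path shows that
$$\text{every point } w \text{ on a path of length } \ell \text{ from } x \text{ to } Tx \text{ has } \varphi(w)\le\ell.\tag{3}$$
In particular, every gluing set $P_{j-1}\cap P_j$ contains a minimizer of $\varphi$.

Proposition 5 computes $[x,Tx]$. Writing out its $O(nk)$ segments and assigning layers greedily takes $\tilde O(k(k+n))$ time in all.

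**Lemma 8.** If the translates of a path from $x$ to $Tx$ form a local geodesic, then $x$ minimizes $\varphi$. Moreover, for any $x$, in $\tilde O(k(k+n))$ time we can either certify that $x$ is a minimizer or find $x'$ with $\varphi(x')<\varphi(x)$.

*Proof.* Under the first hypothesis, every $y$ and every $N\ge1$ satisfy
$$N\varphi(x)=d(x,T^Nx)\le 2d(x,y)+N\varphi(y).$$
Let $N\to\infty$.

For the second statement, let $x'$ be the midpoint of $[x,Tx]$. Then $\varphi(x')\le\varphi(x)$. If equality holds, the path from $x'$ through $Tx$ to $Tx'$ is a geodesic, and the first statement applies. ∎

By (3), we may move $x'$ to any point on a translate of $[x',Tx']$. In particular, we may choose it in any prescribed layer.

**Proposition 9.** Suppose that one period consists of the two sides $H_0,H_1$ of a chord $e$, followed by a lap of a centered family. Then a minimizer of $\varphi$ can be found in $\tilde O(k(k+n))$ expected time.

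Let the *gate* $E$ be the copy of $e$ in $P_0$. The union of the negative layers and the union of the positive layers cover $X$ and meet exactly in $E$. So $E$ contains a minimizer, and the point produced by Lemma 8 can be chosen on $E$.

For $1\le j\le k$, let $C_j$ be the copy of $c_j$ in $P_j$. Let $U$ be the set of the $O(k^2)$ nodes on these copies. Parametrize $E$ and each $C_j$ by arclength. For $y\in E$ and $z\in C_j$, put
$$G(y,z)=d(y,z)+d(z,Ty).$$
This function is jointly convex. The triangle inequality and the separation by $E$ give
$$G(y,z)\ge\varphi(y),\qquad \varphi(z)=\min_{y\in E}G(y,z).\tag{4}$$

The proof has three steps. We stop whenever a minimizer is certified.

### 4.2 Restricting the gate

Lemma 4 gives a subgradient of $\varphi|_E$ at $y$ from the end directions of $[y,Ty]$. Binary search therefore finds an atom $[\alpha,\beta]$ of $E$ containing a minimizer.

Apply Lemma 8 to the better endpoint. This gives $y_0\in E$ with $\varphi(y_0)<\min\{\varphi(\alpha),\varphi(\beta)\}$. Put
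$$\alpha'=\alpha+\frac{\varphi(\alpha)-\varphi(y_0)}3,\qquad
\beta'=\beta-\frac{\varphi(\beta)-\varphi(y_0)}3.$$
By convexity and the Lipschitz bound, all minimizers on $E$ lie in $(\alpha',\beta')$. Fix one of them, $y^*$.

A layer containing an interior point of an atom contains the whole atom. So, by the touching argument in the proof of Lemma 6, the functions $\varphi|_E$ and $G(\cdot,u)$, for $u\in U$, are differentiable at every point of $[\alpha',\beta']$.

### 4.3 Discarding all nodes

We now find a point $x\in E$ with $\varphi(x)\le\varphi(u)$ for all $u\in U$.

On each $C_j$ we keep a contiguous list of $N_j$ *live* nodes, initially all of them. A node is discarded only when its value of $\varphi$ is known to be at least that of a point already examined. Let $u_j$ be the median of each nonempty list.

Let $y_j$ be the first point where $[T^{-1}u_j,u_j]$ meets $E$. It minimizes $G(\cdot,u_j)$. Let $\hat y_j$ be the point of $[\alpha',\beta']$ nearest to $y_j$. Only one of these points is computed in each round.

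**One round.**

1. Choose $j$ with probability proportional to $N_j$, and compute $\hat y=\hat y_j$.
2. Compute $\lambda=(\varphi|_E)'(\hat y)$. If $\lambda=0$, stop.
3. Build the structure of Proposition 5 forward from $\hat y$ and backward from $T\hat y$.
4. For every nonempty list $i$, make two queries to $u_i$. By Lemma 4, they give a joint subgradient $(\sigma_i,\rho_i)$ of $G$ at $(\hat y,u_i)$.
5. Whenever $\sigma_i\lambda\le0$, discard all live $z\in C_i$ with $\rho_i(z-u_i)\ge0$.

A round takes $\tilde O(k(k+n))$ time.

*Correctness.* Let $z$ be discarded, and take any $y\in E$. If $\lambda(y-\hat y)\ge0$, then
$$G(y,z)\ge\varphi(y)\ge\varphi(\hat y).$$
Otherwise $\sigma_i(y-\hat y)\ge0$, and the subgradient inequality gives
$$G(y,z)\ge G(\hat y,u_i)\ge\varphi(\hat y).$$
By (4), $\varphi(z)\ge\varphi(\hat y)$.

*Progress.* Suppose that $\hat y_j$ lies between $\hat y_i$ and $y^*$, inclusively. We claim that choosing $j$ either stops the algorithm or removes at least half of list $i$.

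By symmetry, assume $\hat y_i\le\hat y_j\le y^*$. If we do not stop, then $\hat y_j<y^*$ and $\lambda<0$. Since $\hat y_i<\beta'$, we have $y_i\le\hat y_i\le\hat y_j$. Convexity and differentiability give $\sigma_i\ge0$. So step 5 applies to list $i$, proving the claim.

Divide the lists into two classes according to whether $\hat y_i\le y^*$. Let the classes have $M_1$ and $M_2$ live nodes, and let $M=M_1+M_2$. Each list halves itself when chosen. For any two lists in one class, at least one halves the other when chosen. Counting a stop as removing everything, the expected number of nodes removed is at least
$$\frac12\cdot\frac{M_1^2+M_2^2}{2M}\ge\frac M8.$$
All nodes are therefore discarded after $O(\log k)$ expected rounds.

Apply Lemma 8 to the best point examined. Unless it is a minimizer, we obtain $x\in E$ with
$$\varphi(x)<\varphi(u)\quad\text{for every }u\in U.\tag{5}$$

### 4.4 Finishing in one annulus

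We show that (5) fixes enough of the structure of an optimal tour to compute it directly.

Near an interior point of an atom of some $C_j$, the space $X$ is a *book*: finitely many half-disks, called *pages*, glued along their common diameter. A page is specified by a layer and a side of the chord. Which of these specifications give the same page is constant along the open atom.

A geodesic running along the atom continues along it until it ends or reaches a node. A path meeting the atom transversally is locally geodesic there exactly when it passes between different pages and is straight after those pages are unfolded.

By (3) and (5), the geodesic $\gamma=[x,Tx]$ avoids $U$. Its endpoints are distinct and have the same projection, so they cannot lie in one atom. Hence $\gamma$ runs along no atom of any $C_j$. By convexity it meets each $C_j$ at most once.

List its contacts with these chords in order. They lie in the interiors of atoms
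$$J_0\subset E,\quad J_1,\ \dots,\quad J_\nu=TJ_0,\qquad \nu\le k.$$
They can be found by scanning $\gamma$.

Between consecutive contacts, the set of layers containing the moving point of $\gamma$ is constant. Thus $J_{r-1}$ and $J_r$ lie in a common layer with the part of $\gamma$ joining them. Their chords in $P$ are distinct, since otherwise $\gamma$ would run along an atom. Let $Q_r$ be the intersection of the side of the first chord containing $J_r$ and the side of the second chord containing $J_{r-1}$. It is a geodesically convex subpolygon of that layer, with both atoms on its boundary.

Consider the problem
$$\min\ \sum_{r=1}^{\nu}d(z_{r-1},z_r),\qquad z_r\in J_r,\quad z_\nu=Tz_0.\tag{6}$$

To solve it, glue two periods of the polygons $Q_r$ cyclically along the atoms. Using two periods makes the surface orientable, so it is an annulus with $O(nk)$ triangles. All its vertices are on the boundary. Indeed, an interior vertex would be a common endpoint of all the atoms and would give a tour of length zero.

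By (F3), we can solve the two-period version of (6). For each atom, replace its two chosen points by their midpoint. Joint convexity gives a one-period tour of at most half the length, which is optimal for (6).

This tour has length at most $\varphi(x)$. By (3) and (5), it too avoids $U$. So each $z_r$ is interior to its atom, and the two adjacent legs meet the atom transversally.

These legs use the same pages as the corresponding legs of $\gamma$ and its translates. The two pages are different. At $J_0$ this holds because $E$ separates $X$, and elsewhere it holds because $\gamma$ is a geodesic. Optimality in $z_r$ makes the path straight after unfolding the two pages.

The periodic path is therefore a local geodesic. By Lemma 8, $z_0$ minimizes $\varphi$. This proves Proposition 9. ∎

## 5. Removing the assumptions

### 5.1 Finding the position of the gate

**Lemma 10.** Let $e$ be a chord with sides $L,R$. Suppose a centered family of $m$ pockets has a member contained in $L$ and a member contained in $R$. Then a shortest tour visiting the family in cyclic order can be found in $\tilde O(m(m+n))$ expected time.

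*Proof.* Form $X$ and $\varphi$ from the repeated laps, with no gate. We can *test* layer $i$ as follows.

Insert $L,R$ after $H_i$ in every period, and apply Proposition 9. This gives a minimizer $y$ of the original $\varphi$ over the copy of $e$ in $P_i$. Apply Lemma 8 in the original space. Either $y$ is a global minimizer and we finish, or we obtain $y'\in P_i$ with $\varphi(y')<\varphi(y)$.

In the latter case, the convex set $\{z\in P_i:\varphi(z)<\varphi(y)\}$ avoids $e$. So all global minimizers in $P_i$ lie strictly on the same side of $e$ as $y'$. Label the layer with that side.

Choose $a<b<a+m$ with $H_a\subset L$ and $H_b\subset R$. Every gluing set contains a global minimizer. Hence layer $a$ cannot receive the label $R$, layer $b$ cannot receive $L$, and consecutive layers cannot receive different labels. Binary search between $a$ and $b$ must therefore find a global minimizer within $O(\log m)$ tests. ∎

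### 5.2 Proof of Theorem 1

Let $\mathcal F$ be the given family.

**Finding a chord that an optimal tour meets.** We proceed as in incremental linear programming [16]. Maintain a point $z\in H_1\cap\dots\cap H_{l-1}$. If $z\notin H_l$, intersect the intervals $H_i\cap c_l$ for $i<l$, and move $z$ to a common point if there is one. If this process succeeds for all $l$, the final point is an optimal tour.

Otherwise two of these intervals, possibly the same one, have empty intersection. Thus $H_a\cap H_b\cap c_l=\emptyset$ for some $a,b<l$. The convex set $H_a\cap H_b$ contains $z\notin H_l$ and avoids $c_l$, so it avoids $H_l$.

Every feasible tour has a point in $H_l$. That point is outside $H_a$ or outside $H_b$, so the tour meets $c_a$ or $c_b$. All this takes $\tilde O(m^2)$ time. Trying both chords, it suffices to find a shortest tour meeting $\mathcal F$ and a given chord $e$. Let $\ell^*$ be its length.

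**Centered subfamilies.** Let $L,R$ be the sides of $e$. Let $\mathcal G$ consist of the inclusion-minimal members of $\mathcal F\cup\{L,R\}$. A closed curve meets $\mathcal G$ exactly when it meets $\mathcal F$ and $e$.

If an interior point of $e$ is deep in $H\in\mathcal G$, then the chord of $H$ properly crosses $e$. Otherwise $H$ would strictly contain $L$ or $R$, contradicting minimality. Let $v_1<\dots<v_r$ be the distinct crossing points along $e$. If there are none, Lemma 10 applies directly to $\mathcal G$.

For an interior point $o$ of $e$, put
$$\mathcal G_o=\{H\in\mathcal G: o\text{ is not deep in }H\}.$$
This family has a member contained in $L$ and one contained in $R$. It either has a common point, which we find as above, or is centered. By Lemmas 3 and 10, we can compute *visiting points* $x_H\in H$, for $H\in\mathcal G_o$, whose cyclic tour has length at most $\ell^*$.

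If every pocket of $\mathcal G$ contains one of these points, we are done. Otherwise choose a pocket $H$ containing none. Then $o$ is deep in $H$, and all visiting points lie in the convex side opposite $H$. That side meets $e$ entirely to the left or entirely to the right of $o$. Say that $o$ *points* left or right accordingly.

The point $v_1$ cannot point left, and $v_r$ cannot point right. So binary search either finishes or finds consecutive crossing points $v<v'$ such that $v$ points right and $v'$ points left.

**Interpolating the last two tours.** Choose $o\in(v,v')$. There is no crossing between $v$ and $v'$, so a pocket in which $v$ or $v'$ is deep also has $o$ deep in it. Hence
$$\mathcal G_o\subset\mathcal G_v\cap\mathcal G_{v'}.$$

For $H\in\mathcal G_o$, let $x_H(t)$, for $0\le t\le1$, move at constant speed along the geodesic between its visiting points for $v$ and $v'$. Let $W(t)$ be the cyclic geodesic tour through these points. By convexity, it meets $\mathcal G_o$ and has length at most $\ell^*$. In particular, it always meets $e$.

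The tour $W(0)$ lies in the convex side that made $v$ point right. So it meets $e$ only to the right of $o$. Similarly, $W(1)$ meets $e$ only to the left of $o$.

The set of times when $W(t)$ meets $e_{\le o}$ and the set of times when it meets $e_{\ge o}$ are closed and nonempty, and they cover $[0,1]$. At some time $t$, therefore, $W(t)$ meets both.

Every $H\in\mathcal G\setminus\mathcal G_o$ has all of $e_{\le o}$ or all of $e_{\ge o}$ deep in it. So this $W(t)$ has a point deep in $H$. The opposite side of $H$ is convex, so some visiting point is also deep in $H$.

To find a suitable time, consider each moving point and each such pocket. If neither end of the point's geodesic is in the pocket, the point is never deep in it, and we ignore the pair. Otherwise the times when it is in the pocket form an initial or terminal interval of $[0,1]$, found in $\tilde O(1)$ time by (F2).

Sweeping these $O(m^2)$ intervals finds a time at which every pocket contains a visiting point. The resulting tour is feasible and has length at most $\ell^*$, so it is optimal.

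We used Lemma 10 $O(\log m)$ times, with $\tilde O(m(m+n))$ additional work. This proves Theorem 1. ∎

### 5.3 Proof of Theorem 2

Part 2 was proved in Section 3. The expected bound in part 1 follows from Theorem 1 and (F4), which gives at most $2n$ pockets.

Randomness is used only in step 1 of the rounds in Section 4.3. To remove it, compute all the points $\hat y_j$ and choose their median with weights $N_j$. By the progress claim, this either stops the algorithm or discards at least a quarter of the live nodes. A round then takes $\tilde O(n^3)$ time, which gives the deterministic bound. ∎
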